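\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\qG}{\mathbb{G}}
\newcommand{\dqG}{\hat{\mathbb{G}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\act}{\triangleright}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Morita globalization for quantum groups]{Morita globalization of partial actions of locally compact quantum groups}
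\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Abadie, every partial action of a locally compact group on a $C^*$-algebra is Morita equivalent to the restriction of a global action. The partial coactions of quantum groups studied by Kraken, Quast and Timmermann generalize only those partial actions whose domains are direct summands. We define partial coactions of regular locally compact quantum groups with arbitrary open domains, and recover for groups exactly the usual partial actions. Under an approximation condition that holds for all coamenable quantum groups, we prove that a partial coaction has a Morita globalization if and only if it is continuous. Without that condition, we prove uniqueness of Morita globalizations, characterize the partial coactions that have a genuine globalization, and construct crossed products and their duality. As an application, every action of a compact quantum group on a separable $C^*$-algebra is stably dual to a partial action on the fixed point algebra.
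\end{abstract}

\maketitle

\section{Introduction}

Partial actions of groups on $C^*$-algebras go back to Exel and McClanahan \cite{exel:circle,mcclanahan,exel:twisted}. They describe local dynamics, such as the flow of an incomplete vector field, and their crossed products exhaust, up to stabilization, the separable Fell bundles over countable groups \cite[\S27]{exel:book}. A partial action need not be the restriction of a global action to an ideal, and Takai duality in its usual form fails \cite{quigg}. Abadie \cite{abadie} resolved both problems at once. Every partial action of a locally compact group is \emph{Morita equivalent} to a restriction of an essentially unique global action, and this action is the bidual one. Ferraro \cite{ferraro} determined when a genuine globalization exists, and Abadie, Buss and Ferraro \cite{abf} treated Fell bundles.

Kraken, Quast and Timmermann \cite{kqt} began the corresponding theory for quantum groups. Their partial coactions are strict $*$-homomorphisms $C\to M(C\otimes A)$, and they construct minimal dilations when $A$ has the slice map property. For a group, strictness forces all domains to be direct summands. In particular, a counital strict partial coaction of a connected group is global. Local flows, most restrictions to ideals, and the non-globalizable actions that make Abadie's theorem necessary all lie outside this setting. More flexible notions have since been studied in algebra \cite{azevedo,saracco,af1,af2}, but to our knowledge there has been no definition for locally compact quantum groups that contains the classical one.

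In this article we give such a definition and prove Abadie's theorem for it. We keep the coassociativity relation of \cite{kqt}, but let $\delta$ take values in the bidual of $C\otimes A$, where $\delta(1)$ is only required to be an open projection. A density condition of Podle\'s type singles out the \emph{continuous} partial coactions. For a locally compact group, these are exactly the partial actions in the usual sense. The main result reads as follows.

\begin{theorem*}
Let $\qG$ be a regular locally compact quantum group with the Fej\'er property. A partial coaction of $\qG$ on a $C^*$-algebra $C$ has a Morita globalization if and only if it is continuous. The Morita globalization is unique up to equivariant Morita equivalence, and is given by the bidual coaction on $C\rtimes\qG\rtimes\dqG$.
\end{theorem*}

The Fej\'er property is a weak approximation condition, defined in Section~\ref{sec:prelim}. The theorem applies to all locally compact groups, all discrete quantum groups, the $q$-deformations of compact Lie groups, the free orthogonal and unitary quantum groups, and the duals of weakly amenable groups. The slice map property is not used.

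The Fej\'er property enters only in the last step of the existence proof, and we do not know whether it can be dropped there. For \emph{every} regular quantum group, we prove uniqueness and duality, give a necessary and sufficient condition for existence, and show that each continuous partial coaction is Morita equivalent to one with a dilation in the sense of \cite{kqt}. Regularity is assumed throughout, so we do not recover the results of \cite{kqt} on non-regular quantum groups.

Three ideas are taken from earlier work. Globalizations are built from translates inside $M(C\otimes A)$, as in \cite{alves,kqt}. Regularity is exploited through computations of Baaj, Skandalis and Vaes \cite{bsv}. The Morita equivalence is implemented by the module of square-integrable sections of the domain, as in \cite{abadie}. Abadie's proof works with kernels on $G\times G$ and the fibres of a Fell bundle, which a quantum group does not provide. We replace them by two facts: the domain projection becomes invariant after twisting with the regular representation, and continuity forces the partial coaction on the resulting hereditary subalgebra to take values in multipliers.

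Section~\ref{sec:prelim} collects the background. Partial coactions are defined in Section~\ref{sec:partial} and compared with partial actions of groups in Section~\ref{sec:groups}. Section~\ref{sec:restriction} characterizes restrictions to ideals, and Section~\ref{sec:morita} studies Morita equivalence. Existence and uniqueness of Morita globalizations are proved in Section~\ref{sec:glob}. Section~\ref{sec:crossed} contains the duality theorem and the application to compact quantum groups.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions and notation}
We write $[Y]$ for the norm-closed linear span of $Y$, and $\otimes$ and $\vt$ for the minimal and the von Neumann tensor product. Vectors in a Hilbert space $H$ are regarded as operators $\C\to H$, and leg notation is used for them as well.

A $*$-homomorphism from a $C^*$-algebra $C$ to a von Neumann algebra is tacitly extended to a normal one on $C^{**}$. Since $M(B)\subseteq B^{**}$, this gives a meaning to $x\otimes1$, to leg notation and to maps like $\id\otimes\Delta$ on biduals. Identities between normal maps need only be checked on the $C^*$-algebras.

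The weak closure of a closed right ideal $E\subseteq B$ is $PB^{**}$ for a projection $P$, called the \emph{support} of $E$, and
\[
E=\{x\in B:Px=x\}.
\]
Such projections are called \emph{open}. The hereditary subalgebra $B_P=[EE^*]=\{x\in B:PxP=x\}$ has bidual $PB^{**}P$; see \cite[\S\S3.10--3.11]{pedersen}.

\subsection*{Quantum groups and coactions}
Throughout, $\qG=(A,\Delta)$ is a regular locally compact quantum group in reduced form \cite{kv,bsv}. We represent $A$ on $H=L^2(\qG)$, put $K=\K(H)$ and $L^\infty=A''$, and denote the predual of $L^\infty$ by $L^1$. A \emph{slice} is an image under $\id\otimes\omega$ with $\omega\in L^1$. The left regular representation $W\in M(A\otimes K)$ satisfies
\[
\Delta(a)=W^*(1\otimes a)W,\qquad(\Delta\otimes\id)(W)=W_{13}W_{23}.
\]
We use regularity in the form
\begin{equation}\label{eq:regular}
[(A\otimes1)W(1\otimes K)]=A\otimes K;
\end{equation}
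see \cite[Proposition 3.6]{bs} and \cite[\S2]{kqt}. Compact and discrete quantum groups, locally compact groups and their duals are regular.

A \emph{continuous coaction} on a $C^*$-algebra $B$ is an injective nondegenerate $*$-homomorphism $\beta\colon B\to M(B\otimes A)$ with $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$ and $[\beta(B)(1\otimes A)]=B\otimes A$. A \emph{$W^*$-coaction} on a von Neumann algebra $N$ is a normal unital coassociative $*$-homomorphism $\alpha\colon N\to N\vt L^\infty$, which need not be injective. We denote by
\[
(B\otimes A)^{**}\to B^{**}\vt L^\infty\subseteq B^{**}\vt\B(H)=(B\otimes K)^{**},\qquad y\mapsto y^\circ,
\]
the canonical normal $*$-homomorphism. It is isometric on $M(B\otimes A)$. Every nondegenerate coassociative $\beta\colon B\to M(B\otimes A)$ yields a $W^*$-coaction $b\mapsto\beta(b)^\circ$ on $B^{**}$.

For a $W^*$-coaction $\alpha$ on $N$ and a subset $Y\subseteq N$, put
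\[
\omega\act y=(\id\otimes\omega)\alpha(y),\qquad Y^\sharp=[\,\omega\act y:\omega\in L^1,\ y\in Y\,].
\]
Then $(Y^*)^\sharp=(Y^\sharp)^*$. Convolution products span a dense subspace of $L^1$ because $\Delta$ is injective, so $Y^{\sharp\sharp}=Y^\sharp$. The next lemma records the computations of \cite[Propositions 5.7, 5.8]{bsv} for arbitrary subspaces.

\begin{lemma}\label{lem:bsv}
Let $\alpha$ be a $W^*$-coaction on $N$ and let $Y,Z\subseteq N$. Then:
\begin{enumerate}
\item $[\alpha(Y^\sharp)(1\otimes A)]=Y^\sharp\otimes A$.
\item $[Y^\sharp Z^\sharp]=(YZ^\sharp)^\sharp$. In particular, $N^\sharp$ is a $C^*$-algebra.
\item If $Y^\sharp$ is a $C^*$-algebra on which $\alpha$ is injective, then $\alpha$ restricts to a continuous coaction on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use first $W(A\otimes H)=A\otimes H$ and then the adjoint of \eqref{eq:regular}:
\begin{align*}
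[\alpha(Y^\sharp)(1\otimes A)]&=[H_3^*W_{23}^*\alpha(Y)_{13}W_{23}A_2H_3]\\
&=[H_3^*W_{23}^*A_2\,\alpha(Y)_{13}H_3]=[A_2H_3^*\alpha(Y)_{13}H_3]=Y^\sharp\otimes A.
\end{align*}

(2) By \eqref{eq:regular}, $[H_3^*W_{23}^*H_2]=[H_2H_3^*]$. Therefore
\begin{align*}
(YZ^\sharp)^\sharp&=[H_2^*H_3^*\,\alpha(Y)_{12}W_{23}^*\alpha(Z)_{13}W_{23}\,H_2H_3]\\
&=[H_2^*\alpha(Y)_{12}\,(H_3^*W_{23}^*H_2)\,\alpha(Z)_{13}H_3]=[Y^\sharp Z^\sharp].
\end{align*}

(3) This follows from (1).
\end{proof}

\subsection*{Partial morphisms}
A \emph{partial morphism} from $C$ to $B$ is a $*$-homomorphism $\varphi\colon C\to B^{**}$ such that $\varphi(1)$ is the support of a closed right ideal $E_\varphi\subseteq B$ with $\varphi(C)E_\varphi\subseteq E_\varphi$. We call $E_\varphi$ the \emph{domain}. If $R\subseteq C$ is a closed right ideal with support $q$, then $[\varphi(R)E_\varphi]$ is a closed right ideal with support $\varphi(q)$. Consequently, $[\varphi(C)E_\varphi]=E_\varphi$, the map $\varphi$ preserves open projections, and compositions of partial morphisms are partial morphisms.

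A partial morphism is thus the same as a nondegenerate $*$-homomorphism $C\to M(D)$, where $D=B_{\varphi(1)}$ is a hereditary subalgebra of $B$. This shows that $\varphi\otimes\id_{B'}$ is a well-defined partial morphism with domain $E_\varphi\otimes B'$. For commutative algebras, partial morphisms correspond to continuous maps defined on open subsets.

We call $\varphi$ \emph{multiplier-valued} if $\varphi(C)\subseteq M(B)$. Every $*$-homomorphism $\varphi\colon C\to M(B)$ is a partial morphism with domain $[\varphi(C)B]$. The strict ones are those with $\varphi(1)\in M(B)$.

\subsection*{The Fej\'er property}
We say that $\qG$ has the \emph{Fej\'er property} if $b\in\{b\}^\sharp$ for every continuous coaction on a $C^*$-algebra $B$ and every $b\in B$. For duals of groups, compare \cite{crann}.

It suffices that $L^1$ has a left approximate unit $(\omega_i)$ with $\sup_i\|(\id\otimes\omega_i)\Delta\|_{\mathrm{cb}}<\infty$. Indeed, $\beta(\omega_i\act b)=(\id\otimes(\id\otimes\omega_i)\Delta)\beta(b)$, so the maps $b\mapsto\omega_i\act b$ are uniformly bounded. They converge to the identity on the linearly dense set $L^1\act B$, and hence on $B$. Such approximate units exist for coamenable quantum groups \cite{bedos}, in particular for groups and discrete quantum groups, for duals of weakly amenable groups \cite{cowling}, and for $O_F^+$ and $U_F^+$ \cite{dfy}.

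\section{Partial coactions with open domains}\label{sec:partial}

\begin{definition}\label{def:partial}
A \emph{partial coaction} of $\qG$ on a $C^*$-algebra $C$ is an injective partial morphism $\delta$ from $C$ to $C\otimes A$, with domain $E$ and support $P=\delta(1)$, such that
\begin{itemize}
\item[(P1)] $(\delta\otimes\id)\delta(c)=(P\otimes1)(\id\otimes\Delta)\delta(c)$ for all $c\in C$;
\item[(P2)] the slices of $E$ span a dense subspace of $C$.
\end{itemize}
\end{definition}

Injectivity is required on $C$, not on $C^{**}$. Every injective, weakly continuous partial coaction in the sense of \cite[\S3]{kqt} is an example, with $E=P(C\otimes A)$.

Let $\delta$ be a partial coaction. Relation (P1) extends to $c\in C^{**}$, and taking adjoints shows that the two factors on its right hand side commute. The slices of $E$ span a right ideal, which is dense if and only if its left annihilator in $C^{**}$ vanishes. Hence (P2) is equivalent to the implication
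\begin{equation}\label{eq:p2}
x\in C^{**},\quad(x\otimes1)P^\circ=0\quad\Longrightarrow\quad x=0.
\end{equation}
The \emph{module of square-integrable sections} of the domain is the Hilbert $C$-module
\[
\E=[E(1\otimes H)]\subseteq C\otimes H.
\]
It satisfies $\delta(C)^\circ\E\subseteq\E$. It is full, because $C=[(1\otimes H^*)\E]=[(1\otimes H^*)\E\E^*\E]\subseteq[\E^*\E]$.

Translates of $C$ are formed in $N=(C\otimes A)^{**}$, using the $W^*$-coaction
\begin{equation}\label{eq:ambient}
\alpha(y)=((\id\otimes\Delta)(y))^\circ=W_{23}^*\,y^\circ_{13}\,W_{23}\qquad(y\in N).
\end{equation}
We call $(N,\alpha)$ the \emph{ambient coaction} of $\delta$. The subalgebra $M(C\otimes A)$ is stable under the action of $L^1$, and $\alpha$ is injective on it.

\smallskip
\noindent\textbf{Convention.} In formulas that involve $\alpha$ or $\sharp$, we identify $C$ with $\delta(C)\subseteq N$, and $C\otimes A$ with $\delta(C)\otimes A\subseteq N\vt L^\infty$.
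\smallskip

By (P1), $(\id\otimes\Delta)(\delta(c))\cdot(\delta\otimes\id)(x)=(\delta\otimes\id)(\delta(c)x)$ for $c\in C$ and $x\in C\otimes A$. Thus, whenever $\delta(c)x$ lies in $C\otimes A$, our convention identifies it with $\alpha(c)x$. In particular, $[\alpha(C)E]=E$, and
\begin{equation}\label{eq:mv}
E=[\alpha(C)(C\otimes A)]\quad\text{if $\delta$ is multiplier-valued.}
\end{equation}

\begin{definition}\label{def:continuous}
A partial coaction $\delta$ is \emph{continuous} if $E\subseteq[\alpha(C)(1\otimes A)]$.
\end{definition}

If $E=C\otimes A$, this is the inclusion $C\otimes A\subseteq[\delta(C)(1\otimes A)]$ from the Podle\'s condition. For a group, it expresses that the ideal $D_g$ lies in the translate of $C$ by $g$. By slicing and (P2), continuity implies $C\subseteq C^\sharp$.

Continuous partial coactions need not be multiplier-valued. The following is a quantum version of the standard action of $\mathbb Z/2$ with non-Hausdorff enveloping space \cite{abadie}.

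\begin{example}\label{ex:field}
Let $r\in M(A)$ be a projection, $r\neq0,1$, with $(r\otimes1)\Delta(r)=r\otimes r=\Delta(r)(1\otimes r)$. For instance, $r$ can be the support of the counit of a non-trivial discrete quantum group. Let $C=C([0,1])$, let $\chi\in C^{**}$ be the open projection of $(0,1]$, and put
\[
P=\chi\otimes1+(1-\chi)\otimes r,\qquad\delta(c)=(c\otimes1)P.
\]
This is a partial coaction with domain $E=\{x\in C([0,1],A):x(0)\in rA\}$, and $\delta(1)$ is not a multiplier. The bounded linear map
\[
\Phi\colon C\otimes A\to N\vt L^\infty,\qquad\Phi(x)=\chi_1x_{13}+(1-\chi)\otimes\Delta(r)(1\otimes x(0)),
\]
sends $c\otimes a$ to $\alpha(c)(1\otimes a)$ and agrees with $\delta\otimes\id$ on $E$. Hence $\delta$ is continuous.
\end{example}

\section{The relation to partial actions of locally compact groups}\label{sec:groups}

Let $G$ be a locally compact group and $A=C_0(G)$. A \emph{partial action} of $G$ on $C$ consists of closed ideals $D_g$ and isomorphisms $\theta_g\colon D_{g^{-1}}\to D_g$ such that $\theta_e=\id_C$ and $\theta_{gh}$ extends $\theta_g\theta_h$. One also requires that $(g,d)\mapsto\theta_g(d)$ is continuous, and that each $D_g$ is the fibre at $g$ of the ideal
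\begin{equation}\label{eq:sections}
E=\{x\in C_0(G,C):x(g)\in D_g\text{ for all }g\in G\};
\end{equation}
see \cite{exel:twisted,abadie}. The axioms imply $\theta_g(D_{g^{-1}}\cap D_h)=D_g\cap D_{gh}$.

\begin{proposition}\label{prop:groups}
Partial actions of $G$ on $C$ correspond bijectively to continuous partial coactions of $C_0(G)$ on $C$. The domain is \eqref{eq:sections}, and
\begin{equation}\label{eq:group-delta}
(\delta(c)x)(g)=\theta_g\bigl(c\,\theta_{g^{-1}}(x(g))\bigr)\qquad(c\in C,\ x\in E).
\end{equation}
\end{proposition}

\begin{proof}
For a locally compact space $X$, a closed right ideal of $C_0(X,C)$ is determined by its fibres. Hence a partial morphism into $C_0(X,C)$ is determined by its compositions with the point evaluations.

(1) Let $\theta$ be a partial action. Then $\kappa(x)(g)=\theta_g(x(g^{-1}))$ defines an automorphism of $E$. Its extension to $M(E)$, applied to $c\otimes1$, gives the partial morphism \eqref{eq:group-delta}. Let $p_g$ be the support of $D_g$ and put $\Theta_g=(\id\otimes\ev_g)\delta$. Then $\Theta_g(c)=\theta_g(p_{g^{-1}}c)$, so $\Theta_e=\id$ and
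\begin{equation}\label{eq:theta}
\Theta_g\Theta_h(c)=p_g\Theta_{gh}(c)\qquad(c\in C^{**}).
\end{equation}
The equality $\Theta_e=\id$ gives injectivity and (P2). Since $P$ is central and open, both sides of (P1) are partial morphisms, and they agree by \eqref{eq:theta}.

As $A$ is commutative, $\Phi(c\otimes a)=(\id\otimes\Delta)(\delta(c))(1\otimes1\otimes a)$ defines a partial morphism. Define $\lambda\colon E\to C\otimes A$ by $\lambda(x)(h)=\theta_{h^{-1}}(x(h))$. By \eqref{eq:theta}, the value of $\Phi(\lambda(x))$ at $(g,h)$ is
\[
\Theta_{gh}\Theta_{h^{-1}}(x(h))=p_{gh}\Theta_g(x(h))=\Theta_g(x(h)).
\]
Thus $\Phi\lambda=\delta\otimes\id$ on $E$, and $\delta$ is continuous.

(2) Let $\delta$ be a continuous partial coaction. The partial morphisms $\Theta_g=(\id\otimes\ev_g)\delta$ have domains $D_g$ and supports $p_g$, and satisfy \eqref{eq:theta} by (P1).

We first show that $\Theta_e=\id$. Evaluating the last leg of (P1) at $e$ gives $\delta\Theta_e=\delta$. For $c\in C$ and $d\in D_e$, the elements $\Theta_e(c)d$ and $cd$ of $C$ have the same image under $\delta$, so they are equal. Hence $\Theta_e(c)=cp_e$, and $p_e$ is central. Evaluating the middle leg in Definition~\ref{def:continuous} at $e$ gives $(p_e\otimes1)E\subseteq[\delta(C)^\circ(1\otimes A)]$ in $C^{**}\vt L^\infty$. Therefore
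\[
(p_e\otimes1)E^*E\subseteq[(1\otimes A)\delta(C)^\circ E]\subseteq C\otimes A.
\]
Since $\E$ is full, slicing yields $p_eC\subseteq C$. Now $\delta(p_ec)=\delta(c)$ implies $p_e=1$.

By \eqref{eq:theta}, $c\mapsto p_gc=\Theta_g\Theta_{g^{-1}}(c)$ is a $*$-homomorphism. So each $p_g$ is central, and $E$ is the ideal \eqref{eq:sections}. The $*$-homomorphism $C\otimes A\to M(E)$ given by $c\otimes a\mapsto\delta(c)(1\otimes\check a)$, where $\check a(g)=a(g^{-1})$, restricts to
\[
\kappa\colon E\to M(E),\qquad\kappa(x)(g)=\Theta_g(x(g^{-1})).
\]
This map is nondegenerate because $\Theta_g(p_{g^{-1}})=p_g$. Its extension to $M(E)$ satisfies $\kappa^2=\id$ by \eqref{eq:theta}. Consequently,
\[
\kappa(E)=\kappa([\kappa(E)E])=[E\kappa(E)]=E.
\]
Thus $\Theta_g$ restricts to an isomorphism $\theta_g\colon D_{g^{-1}}\to D_g$, and $\theta_{gh}$ extends $\theta_g\theta_h$ by \eqref{eq:theta}. Finally, suppose that $(g_i,d_i)\to(g,d)$ with $d_i\in D_{g_i^{-1}}$ and $d\in D_{g^{-1}}$. Choose $x\in E$ with $x(g^{-1})=d$. Then $\|\theta_{g_i}(d_i)-\kappa(x)(g_i)\|=\|d_i-x(g_i^{-1})\|\to0$, so $\theta_{g_i}(d_i)\to\theta_g(d)$.

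Since $\delta$ is determined by the maps $\Theta_g$, the two constructions are mutually inverse.
\end{proof}

\begin{remark}
Continuity does not follow from (P1) and (P2). The formula $\delta(c)(y,t)=c(y+t)$ on the open set $\{y+t>0\}$ defines a partial coaction of $C_0(\mathbb R)$ on $C_0([0,\infty))$ with $\Theta_0\neq\id$.
\end{remark}

\section{Restriction and globalization}\label{sec:restriction}

Let $\beta$ be a continuous coaction on $B$ and let $C\subseteq B$ be a closed ideal. Then
\begin{equation}\label{eq:ideal}
[\beta(C)(1\otimes A)]=[\beta(C)\beta(B)(1\otimes A)]=[\beta(C)(B\otimes A)].
\end{equation}
The closed span $C^\sharp$ of the slices of $\beta(C)$ is therefore a self-adjoint right ideal, hence an ideal, of $B$. We call $C$ \emph{generating} if $C^\sharp=B$. Let $j\colon B\to M(C\otimes A)$ be the composition of $\beta$ with the canonical map $M(B\otimes A)\to M(C\otimes A)$. We call $j|_C$ the \emph{restriction} of $\beta$ to $C$.

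\begin{proposition}\label{prop:restriction}
The restriction $\delta$ of a continuous coaction to a generating ideal $C\subseteq B$ is a continuous, multiplier-valued partial coaction. Moreover, $j$ is an equivariant isomorphism from $B$ onto the subspace $\delta(C)^\sharp$ of the ambient algebra.
\end{proposition}

\begin{proof}
If $j(b)=0$, then $C\{b\}^\sharp=0$. Lemma~\ref{lem:bsv}(2) gives $[B\{b\}^\sharp]=[C^\sharp\{b\}^\sharp]=0$, so $\beta(b)=0$ and $b=0$. Thus $j$ is injective. Coassociativity gives $(\id\otimes\Delta)j=(j\otimes\id)\beta$, which proves the last assertion.

For $c,c'\in C$ and $a\in A$,
\[
(\delta\otimes\id)(\delta(c))\,(\delta(c')\otimes a)=(j\otimes\id)(\beta(c)(c'\otimes a))=(\id\otimes\Delta)(\delta(c))\,(\delta(c')\otimes a).
\]
Letting $c'$ and $a$ run through approximate units and taking adjoints, we obtain (P1). The slices of $E=[\beta(C)(C\otimes A)]$ span $[BC]=C$, which is (P2). Finally, $E\subseteq[\beta(C)(1\otimes A)]$ by \eqref{eq:ideal}, and applying $j\otimes\id$ proves continuity.
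\end{proof}

A \emph{globalization} of a partial coaction $\delta$ on $C$ is a continuous coaction on a $C^*$-algebra that contains $C$ as a generating ideal and restricts to $\delta$. For groups, the following criterion corresponds to that of Ferraro \cite{ferraro}.

\begin{theorem}\label{thm:globalization}
For a partial coaction $\delta$ on $C$, the following are equivalent:
\begin{enumerate}
\item $\delta$ has a globalization;
\item $\delta$ is multiplier-valued and continuous;
\item $\delta$ is multiplier-valued and $C\subseteq C^\sharp$.
\end{enumerate}
In this case, $(C^\sharp,\alpha)$ is the only globalization up to isomorphism.
\end{theorem}

\begin{proof}
Uniqueness and (1)$\Rightarrow$(2) are Proposition~\ref{prop:restriction}, and (2)$\Rightarrow$(3) was noted after Definition~\ref{def:continuous}.

Assume (3). Slicing \eqref{eq:mv} gives $C^\sharp C\subseteq C$, and hence $CC^\sharp\subseteq C$. By Lemma~\ref{lem:bsv}(2), $[C^\sharp C^\sharp]=(CC^\sharp)^\sharp\subseteq C^\sharp$. So $C^\sharp$ is a $C^*$-algebra that contains $C$ as an ideal. It lies in $M(C\otimes A)$, where $\alpha$ is injective, and carries a continuous coaction by Lemma~\ref{lem:bsv}(3). The restriction to $C$ is $\delta$, because $\alpha(c)x$ is identified with $\delta(c)x$ for $x\in C\otimes A$.
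\end{proof}

For a discrete quantum group, the counit lies in $L^1$, so the inclusion $C\subseteq C^\sharp$ is automatic. The partial coaction of Example~\ref{ex:field} has no globalization.

\begin{example}
For $0<q<1$, the standard Podle\'s sphere $B$ is the unitization of $C=\K(\ell^2)$ and carries an ergodic action of $SU_q(2)$. Slicing with the Haar state shows that $1\in C^\sharp$, so $C$ is generating. The restriction is a quantum version of the partial action of $SU(2)$ on the plane by M\"obius transformations. It violates the condition $\delta(C)(1\otimes A)\subseteq C\otimes A$ imposed in \cite{kqt}.
\end{example}

\section{Morita equivalence}\label{sec:morita}

Let $\delta$ be a partial coaction on $C$. We call an open projection $q\in C^{**}$ \emph{invariant} if $\delta(q)=P(q\otimes1)$. Then $P$ commutes with $q\otimes1$.

\begin{lemma}\label{lem:hereditary}
If $q$ is an invariant open projection, then $\delta$ restricts to a partial coaction on $C_q$. Its ambient coaction is the restriction of $\alpha$ to $(q\otimes1)N(q\otimes1)$.
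\end{lemma}

\begin{proof}
The hereditary subalgebra $C_q\otimes A\subseteq C\otimes A$ has bidual $(q\otimes1)N(q\otimes1)$, and $\alpha(q\otimes1)=q\otimes1\otimes1$. The open projection $\delta(q)$ lies under $q\otimes1$, so it is the support of a closed right ideal $E_q$ of $C_q\otimes A$. As $E_q\subseteq E$, we have
\[
\delta(C_q)E_q\subseteq(C\otimes A)\cap\delta(q)N(q\otimes1)=E_q.
\]
For $c\in C_q$, the element $(\id\otimes\Delta)\delta(c)$ is supported under $q\otimes1\otimes1$. We can therefore replace $P$ by $P(q\otimes1)=\delta(q)$ in (P1). Finally, $(x\otimes1)\delta(q)^\circ=(x\otimes1)P^\circ$ for $x\in qC^{**}q$, so \eqref{eq:p2} is inherited.
\end{proof}

\begin{definition}
Partial coactions $\delta_1$ on $C_1$ and $\delta_2$ on $C_2$ are \emph{Morita equivalent} if they are isomorphic to the restrictions of a partial coaction on a $C^*$-algebra $L$ to $p_1Lp_1$ and $p_2Lp_2$, where $p_1,p_2\in M(L)$ are full invariant projections with sum $1$. We say that $L$ \emph{links} $\delta_1$ and $\delta_2$.
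\end{definition}

Equivariant Morita equivalence of continuous coactions is defined in the same way, with a continuous coaction on $L$.

\begin{lemma}\label{lem:transitive}
Morita equivalence of partial coactions is an equivalence relation.
\end{lemma}

\begin{proof}
Only transitivity needs proof. For $i=1,2$, let $\gamma_i$ be a partial coaction on $L_i=\K(Z_i\oplus C)$ that links $\delta_i$ to $\delta$, where $Z_i$ is a full Hilbert $C$-module. Put $Z=Z_1\oplus Z_2\oplus C$. The algebra $L=\K(Z)$ has diagonal projections $p_1,p_2,p_3$ and is generated by its corners $L_1$ and $L_2$. The map
\[
\gamma\colon Z\to(L\otimes A)^{**},\qquad\gamma(z_1,z_2,c)=\gamma_1(z_1)+\gamma_2(z_2)+\delta(c),
\]
satisfies $\gamma(z)^*\gamma(z')=\delta(z^*z')$, since the three summands have orthogonal ranges. It therefore extends to a $*$-homomorphism on $L$ with $\gamma(zz'^*)=\gamma(z)\gamma(z')^*$, which agrees with $\gamma_i$ on $L_i$. This extension is injective because it is injective on the full corner $C$. The right ideal $[\gamma(Z)E_\delta(L\otimes1)]\subseteq L\otimes A$ has support $\gamma(1)$ and is stable under $\gamma(L)$. So $\gamma$ is a partial morphism.

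As $\gamma(p_k)\le p_k\otimes1$, we have $\gamma(p_k)=\gamma(1)(p_k\otimes1)$. Thus $\gamma(1)\otimes1$ commutes with $(\id\otimes\Delta)\gamma(L_i)$, and (P1) holds on each $L_i$. Both sides of (P1) are then $*$-homomorphisms, and they agree on $L$. The closed right ideal spanned by the slices of the domain contains the three diagonal corners, which gives (P2). Now apply Lemma~\ref{lem:hereditary} to $p_1+p_2$.
\end{proof}

The next lemma transfers information between the two corners. All spaces are formed in the ambient algebra of $L$.

\begin{lemma}\label{lem:transfer}
Let $\delta$ be a partial coaction on $L$ that links $\delta_1$ and $\delta_2$. Denote their domains by $E_1$ and $E_2$, and put $Z=p_1Lp_2$.
\begin{enumerate}
\item If $\delta_1$ or $\delta_2$ is continuous, then $Z\subseteq Z^\sharp$.
\item If $\delta_1$ is multiplier-valued, then $E_2=[\alpha(Z^*)(Z\otimes A)]$. If in addition $Z\subseteq Z^\sharp$, then $\delta_2$ is continuous.
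\item If $\delta_1$ and $\delta_2$ are multiplier-valued, then so is $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[ZZ^*]=C_1$, the closed right ideals $[\delta(Z)E_2(L\otimes1)]$ and $[E_1(L\otimes1)]$ both have support $\delta(p_1)$, so they coincide. Multiplying by $p_2\otimes1$ on the right, and using symmetry, we get
\begin{equation}\label{eq:domains}
[\alpha(Z)E_2]=[E_1(Z\otimes1)],\qquad[\alpha(Z^*)E_1]=[E_2(Z^*\otimes1)].
\end{equation}

(1) If $\delta_2$ is continuous, then $E_1(Z\otimes1)\subseteq[\alpha(Z)(1\otimes A)]$. Slicing and (P2) for $\delta_1$ give $Z=[C_1Z]\subseteq Z^\sharp$. If $\delta_1$ is continuous, the same argument applies to $Z^*$, and we take adjoints.

(2) By \eqref{eq:domains} and \eqref{eq:mv},
\[
E_2=[E_2(Z^*Z\otimes1)]=[\alpha(Z^*)E_1(Z\otimes1)]=[\alpha(Z^*)(Z\otimes A)].
\]
Taking adjoints and slices, we find $Z^*Z^\sharp\subseteq C_2$. If $Z\subseteq Z^\sharp$, then Lemma~\ref{lem:bsv}(1) yields
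\[
E_2\subseteq[\alpha(Z^*)(Z^\sharp\otimes A)]=[\alpha(Z^*Z^\sharp)(1\otimes A)]\subseteq[\alpha(C_2)(1\otimes A)].
\]

(3) We have $Lp_i=[LC_i]$ and $p_iL=[C_iL]$. Therefore
\[
\delta(Lp_i)(L\otimes A)\subseteq[\delta(L)\delta(C_i)(C_i\otimes A)(L\otimes1)]=[\delta(L)E_i(L\otimes1)]\subseteq L\otimes A.\qedhere
\]
\end{proof}

\section{Morita globalizations}\label{sec:glob}

\begin{definition}
A \emph{Morita globalization} of a partial coaction $\delta$ is a continuous coaction on a $C^*$-algebra $B$, together with a generating ideal $I\subseteq B$, such that the restriction to $I$ is Morita equivalent to $\delta$.
\end{definition}

Let $\delta$ be a partial coaction on $C$. We construct a canonical partial coaction on $\K(\E)$. Put $H_+=H\oplus\C$ and $C_+=C\otimes\K(H_+)$, and let $U=W\oplus1\in M(A\otimes\K(H_+))$. In tensor products of $C_+$ with copies of $A$, we keep the factor $\K(H_+)$ in the last position. Thus $(C_+\otimes A)^{**}=N\vt\B(H_+)$, and $x\otimes1$ is written $x_{13}$. Define
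\[
\delta_+(x)=U_{23}\,(\delta\otimes\id)(x)\,U_{23}^*\qquad(x\in C_+).
\]

\begin{proposition}\label{prop:stabilization}
The map $\delta_+$ is a partial coaction on $C_+$. It restricts to a partial coaction on $L=\K(\E\oplus C)$ that links a partial coaction $\delta^s$ on $\K(\E)$ to $\delta$.
\end{proposition}

\begin{proof}
Since $U$ is a unitary multiplier, $\delta_+$ is an injective partial morphism with support $P_+=U_{23}P_{12}U_{23}^*$. By (P1) and $(\Delta\otimes\id)(U)=U_{13}U_{23}$,
\begin{align*}
(\delta_+\otimes\id)\delta_+(x)&=U_{24}U_{34}\,P_{12}\,((\id\otimes\Delta)\delta\otimes\id)(x)\,U_{34}^*U_{24}^*\\
&=U_{24}P_{12}U_{24}^*\cdot(\id\otimes\Delta\otimes\id)\delta_+(x).
\end{align*}
This is (P1) for $\delta_+$. To check \eqref{eq:p2}, let $x\in C^{**}\vt\B(H_+)$ satisfy $x_{13}U_{23}P^\circ_{12}=0$. Multiply on the left by $A_2$ and on the right by $\K(H_+)_3$. By \eqref{eq:regular}, we get $x_{13}(A\otimes\K(H_+))_{23}P^\circ_{12}=0$, and hence $x_{13}P_{12}^\circ=0$. By \eqref{eq:p2} for $\delta$, all matrix entries of $x$ vanish.

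The projection $P^\circ\in(C\otimes K)^{**}$ is the support of $[E(1\otimes K)]$. So it is open, and its hereditary subalgebra is $[\E\E^*]=\K(\E)$. By (P1) for $c=1$ and \eqref{eq:ambient},
\[
(\delta\otimes\id)(P^\circ)=P_{12}W_{23}^*P^\circ_{13}W_{23}.
\]
Conjugating with $W_{23}$, we obtain $\delta_+(P^\circ\oplus0)=P_+\,(P^\circ\oplus0)_{13}$. Thus $p_1=P^\circ\oplus0$ is invariant. The projection $p_2=0\oplus1$ is invariant as well, and $\delta_+$ restricts to $\delta$ on its corner. Apply Lemma~\ref{lem:hereditary} to the open projection $p_1+p_2$, whose hereditary subalgebra is $L$. Both projections are full multipliers of $L$, because $\E$ is full.
\end{proof}

The passage from $\delta$ to $\delta^s$ removes the obstruction seen in Example~\ref{ex:field}.

\begin{proposition}\label{prop:key}
Let $\delta$ be a continuous partial coaction and put $I=\K(\E)$. Then:
\begin{enumerate}
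\item $\delta^s$ is multiplier-valued.
\item The map $\iota(x)=\delta^s(x)^\circ$ embeds $I$ into the $C^*$-algebra $D=(I^{**}\vt L^\infty)^\sharp$, on which $\id\otimes\Delta$ is a continuous coaction.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In this part we do not suppress $\delta$. Regard $\E$ as the upper right corner of $L$, so that $\delta_+(\zeta)=W_{23}(\delta\otimes\id)(\zeta)$ for $\zeta\in\E$. By continuity and \eqref{eq:ambient},
\[
(\delta\otimes\id)(\E)\subseteq[\alpha(\delta(C))H_3]=[W_{23}^*\,\delta(C)^\circ_{13}\,W_{23}H_3].
\]
Hence $\delta_+(\E)\subseteq[\delta(C)^\circ_{13}W_{23}H_3]$. Since $\delta(C)^\circ\E\subseteq\E\subseteq C\otimes H$, it follows that
\[
\delta_+(\E)^*\,\E_{13}A_2\subseteq[H_3^*W_{23}^*\,(\delta(C)^\circ\E)_{13}A_2]\subseteq[H_3^*W_{23}^*(C\otimes A\otimes H)]=C\otimes A
\]
in $N=(C\otimes A)^{**}$. Elements of the left hand side are fixed under left multiplication by $P$, so they belong to $E$. In terms of $L$, we have shown that $\delta_+(\E^*)(\E\otimes A)\subseteq E$. As $E$ is contained in the domain of the partial coaction on $L$,
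\[
\delta^s(\E\E^*)(\E\E^*\otimes A)\subseteq\delta_+(\E)\,E\,(\E^*\otimes1)\subseteq(p_1\otimes1)(L\otimes A)(p_1\otimes1)=I\otimes A.
\]

(2) By Lemma~\ref{lem:bsv}, $D$ is a $C^*$-algebra with a continuous coaction. Let $N_L$ and $N_I$ be the ambient algebras of $L$ and $I$. By Lemma~\ref{lem:transfer}(1), $\E\subseteq\E^\sharp\subseteq N_L^\sharp$. Since $N_L^\sharp$ is a $C^*$-algebra, it contains $I=[\E\E^*]$. Compressing by the $\alpha$-invariant projection $p_1\otimes1$, we get $I\subseteq N_I^\sharp$. The map $y\mapsto y^\circ$ intertwines $\alpha$ with $\id\otimes\Delta$, so it sends $N_I^\sharp$ into $D$. By (1), it is isometric on $\delta^s(I)$.
\end{proof}

\begin{remark}
By (P1), $(\id\otimes\Delta)(\iota(x))\,(\iota(y)\otimes a)=(\iota\otimes\id)(\delta^s(x)(y\otimes a))$ for $x,y\in I$ and $a\in A$. Thus $(D,\id\otimes\Delta,\iota)$ satisfies the definition of a dilation in \cite[\S8]{kqt}. For every regular quantum group, each continuous partial coaction is therefore Morita equivalent to the restriction of a continuous coaction to a weakly invariant subalgebra. It remains to make this subalgebra an ideal.
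\end{remark}

\begin{theorem}\label{thm:existence}
For a partial coaction $\delta$, the following are equivalent:
\begin{enumerate}
\item $\delta$ has a Morita globalization;
\item every partial coaction Morita equivalent to $\delta$ is continuous;
\item $\delta$ and $\delta^s$ are continuous.
\end{enumerate}
If $\qG$ has the Fej\'er property, these conditions are also equivalent to
\begin{enumerate}
\item[(4)] $\delta$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Let $\delta_2$ be Morita equivalent to $\delta$. By Lemma~\ref{lem:transitive} and Proposition~\ref{prop:restriction}, it is linked to a continuous, multiplier-valued partial coaction $\delta_1$. By Lemma~\ref{lem:transfer}(1) and (2), $\delta_2$ is continuous.

(2)$\Rightarrow$(3) follows from Proposition~\ref{prop:stabilization}, and (3)$\Rightarrow$(4) is trivial.

(3)$\Rightarrow$(1): By Proposition~\ref{prop:key}(1) and Theorem~\ref{thm:globalization}, $\delta^s$ has a globalization. This is a Morita globalization of $\delta$.

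(4)$\Rightarrow$(1): Let $x\in I=\K(\E)$. The Fej\'er property, applied to the algebra $D$ of Proposition~\ref{prop:key}, shows that $\delta^s(x)^\circ$ is a norm limit of elements $(\omega\act\delta^s(x))^\circ$. Both $\delta^s(x)$ and the elements $\omega\act\delta^s(x)$ lie in $M(I\otimes A)$, where $y\mapsto y^\circ$ is isometric. Hence $I\subseteq I^\sharp$, and $\delta^s$ has a globalization by Theorem~\ref{thm:globalization}.
\end{proof}

\begin{theorem}\label{thm:uniqueness}
Let $(B_1,I_1)$ be a Morita globalization of a partial coaction $\delta$. Let $B_2$ be a $C^*$-algebra with a continuous coaction and a closed ideal $I_2$. Then $(B_2,I_2)$ is a Morita globalization of $\delta$ if and only if there is an equivariant Morita equivalence between $B_1$ and $B_2$ under which $I_1$ corresponds to $I_2$.
\end{theorem}

\begin{proof}
Suppose that $(B_2,I_2)$ is a Morita globalization. By Lemma~\ref{lem:transitive}, the restrictions to $I_1$ and $I_2$ are linked by a partial coaction on some $L$. Put $Z=p_1Lp_2$. By Lemma~\ref{lem:transfer}, this partial coaction is multiplier-valued and $Z\subseteq Z^\sharp$. Since also $I_i\subseteq I_i^\sharp$, we have $L\subseteq L^\sharp$. By Theorem~\ref{thm:globalization}, $L^\sharp$ carries a continuous coaction and contains $L$ as an ideal.

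The $\alpha$-invariant projections $p_i\otimes1$ multiply $L$, and hence $L^\sharp$. The resulting corners are the algebras $I_i^\sharp$, which are equivariantly isomorphic to $B_i$ by Proposition~\ref{prop:restriction}. By Lemma~\ref{lem:bsv}(2),
\[
[Z^\sharp(Z^*)^\sharp]=(Z(Z^*)^\sharp)^\sharp\supseteq(ZZ^*)^\sharp=I_1^\sharp,
\]
and similarly for $I_2^\sharp$. So both corners are full. The ideal $L$ matches $I_1$ with $I_2$.

Conversely, let $B$ be an equivariant linking algebra for $B_1$ and $B_2$, and let $L\subseteq B$ be the ideal with corners $I_1$ and $I_2$. The ideal $L^\sharp$ contains the full corner $B_1$. Hence $L$ is generating in $B$, and so is $I_2$ in $B_2$. By Proposition~\ref{prop:restriction}, the restriction to $L$ is a partial coaction, and it links the restrictions to $I_1$ and $I_2$.
\end{proof}

\begin{corollary}
If $\qG$ has the Fej\'er property, then restriction induces a bijection between Morita equivalence classes of continuous coactions with a generating ideal and Morita equivalence classes of continuous partial coactions.\qed
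\end{corollary}

\section{Crossed products and duality}\label{sec:crossed}

Let $V$ be the right regular representation, so that $\Delta(a)=V(a\otimes1)V^*$. Its slices span a $C^*$-algebra $\hat A$. We have $V\in M(\hat A\otimes A)$, and $1\otimes\hat A$ commutes with $W$. We take $\dqG=(\hat A,\hat\Delta)$ as the dual quantum group. There is a unitary $\tilde V$ on $H\otimes H$ that commutes with $L^\infty\otimes1$ and satisfies $\hat\Delta(\hat a)=\tilde V(\hat a\otimes1)\tilde V^*$.

For a continuous coaction $\beta$ on $B$, the reduced crossed product is $B\rtimes\qG=[\beta(B)(1\otimes\hat A)]$, and conjugation with $\tilde V$ defines the dual coaction. Since $\qG$ is regular, Baaj--Skandalis duality gives $B\rtimes\qG\rtimes\dqG\cong B\otimes K$, and the bidual coaction is equivariantly Morita equivalent to $\beta$ \cite[Th\'eor\`eme 7.5]{bs}. Here the bidual quantum group is identified with $\qG$ as usual.

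\begin{definition}
Let $\delta$ be a continuous partial coaction on $C$ and put $\pi(c)=\delta(c)^\circ$. The \emph{reduced crossed product} is
\[
C\rtimes\qG=\bigl[(\id\otimes\id\otimes\omega)\bigl(V_{23}^*(\pi\otimes\id)(x)\bigr):x\in E,\ \omega\in L^1\bigr]\subseteq C^{**}\vt\B(H).
\]
\end{definition}

For a continuous coaction, this is the usual crossed product. For a group, it is spanned by the integrals $\int(1\otimes\rho_g^*)\pi(x(g))\,\omega(g)\,dg$ with $x(g)\in D_g$, where $\rho$ is the right regular representation.

\begin{theorem}\label{thm:duality}
Let $\delta$ be a continuous partial coaction on $C$.
\begin{enumerate}
\item $C\rtimes\qG$ is a $C^*$-algebra, and conjugation with $\tilde V$ defines a continuous coaction of $\dqG$ on it.
\item If $(B,I)$ is a Morita globalization of $\delta$, then $I\rtimes\qG\cong[I(B\rtimes\qG)I]$, and $C\rtimes\qG$ is equivariantly Morita equivalent to $B\rtimes\qG$.
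\item In that case, the bidual coaction on $C\rtimes\qG\rtimes\dqG$, with the ideal corresponding to $I$, is a Morita globalization of $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ link a multiplier-valued partial coaction on $I=p_1Lp_1$ to $\delta$, and put $Z=p_1Lp_2$. For (1), Proposition~\ref{prop:key} provides such an $L$. For (2), we use the one given by the Morita globalization. We work in $L^{**}\vt\B(H)$, suppress $\pi$, and write $\hat A$ for $1\otimes\hat A$. The ambient coaction then becomes $\alpha(y)=V(y\otimes1)V^*$.

(1) By Lemma~\ref{lem:transfer}(2), $V^*E=[(Z^*\otimes1)V^*(Z\otimes A)]$. Hence $C\rtimes\qG=[Z^*\hat AZ]$. By \eqref{eq:mv},
\[
(I\otimes A)V(I\otimes1)=(I\otimes A)\alpha(I)V\subseteq(I\otimes A)V,
\]
and slicing gives $I\hat AI\subseteq[I\hat A]$. Put $Y=p_1L=[IY]$. The space $X=[Y^*\hat AY]$ is self-adjoint, and
\[
XX\subseteq[Y^*(I\hat AI)\hat AY]\subseteq X.
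\]
So $X$ is a $C^*$-algebra. The algebra $L$ acts on it nondegenerately by multipliers, so $p_1$ and $p_2$ are full in $X$. The corners are $[I\hat AI]$ and $C\rtimes\qG$. Conjugation with $\tilde V$ sends $y^*\hat ay'\otimes1$ to $(y^*\otimes1)\hat\Delta(\hat a)(y'\otimes1)$. Since $[\hat\Delta(\hat A)(1\otimes\hat A)]=\hat A\otimes\hat A$, this defines a continuous coaction on $X$. It fixes $p_1$ and $p_2$, so it restricts to both corners and makes them equivariantly Morita equivalent.

(2) As above, \eqref{eq:mv} gives $I\rtimes\qG=[I\hat AI]$. By Proposition~\ref{prop:restriction}, $\pi$ extends to a faithful equivariant representation of $B$ with image $I^\sharp\subseteq I^{**}\vt L^\infty$. The injective map $x\mapsto W_{23}^*x_{13}W_{23}$ sends $\pi(b)(1\otimes\hat a)$ to $(\pi\otimes\id)(\beta(b)(1\otimes\hat a))$. It therefore identifies $[I^\sharp\hat A]$ equivariantly with $B\rtimes\qG$, and $[I\hat AI]$ with the hereditary subalgebra $[I(B\rtimes\qG)I]$. This subalgebra is full, because $V^*(\hat A\otimes H)=\hat A\otimes H$ implies
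\[
[I^\sharp\hat A]=[H_3^*V(I\otimes1)V^*(\hat A\otimes H)]=[\hat AI\hat A].
\]
Hence $[I\hat A]$ is an equivariant imprimitivity bimodule between $I\rtimes\qG$ and $B\rtimes\qG$. Together with the equivalence found in (1), this proves the claim.

(3) Taking the crossed product of a linking algebra for (2), and applying Baaj--Skandalis duality, we see that $C\rtimes\qG\rtimes\dqG$ is equivariantly Morita equivalent to $B$. Now use Theorem~\ref{thm:uniqueness}.
\end{proof}

Theorems~\ref{thm:existence}, \ref{thm:uniqueness} and \ref{thm:duality} together prove the theorem stated in the introduction.

Exel introduced partial actions in order to describe circle actions \cite{exel:circle}. Our last result gives such a description for all compact quantum groups. The case of duals of discrete groups, and the use of Brown's theorem, can be found in \cite[\S27]{exel:book}. For a description of the same actions by spectral functors, see \cite{neshveyev}. We write $\K=\K(\ell^2)$.

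\begin{corollary}
Let $\qG$ be a discrete quantum group with $A$ separable. Let $\sigma$ be a continuous coaction of the compact dual $\dqG$ on a separable $C^*$-algebra $S$, with fixed point algebra $S^\sigma$. Then there is a continuous partial coaction of $\qG$ on $S^\sigma\otimes\K$ and a $\dqG$-equivariant isomorphism
\[
S\otimes\K\cong(S^\sigma\otimes\K)\rtimes\qG,
\]
where $\dqG$ acts trivially on $\K$.
\end{corollary}

\begin{proof}
Let $B=S\rtimes\dqG\subseteq S\otimes K$, with the dual coaction of $\qG$. Let $p\in M(B)$ be the projection associated with the cyclic vector of the Haar state of $\dqG$. Then $pBp\cong S^\sigma$, and the duality isomorphism $B\rtimes\qG\cong S\otimes K$ identifies $p(B\rtimes\qG)p$ equivariantly with $S$.

Put $I=[BpB]$. As the counit lies in $L^1$, the ideal $I^\sharp\subseteq B$ contains $I$. By Lemma~\ref{lem:bsv}(3), it carries a continuous coaction, for which $I$ is generating. We give $I$ the restricted partial coaction. By Theorem~\ref{thm:duality}(2), $I\rtimes\qG=[I(B\rtimes\qG)I]$. Since $[pI]=[pB]$, we obtain $p(I\rtimes\qG)p\cong S$.

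The projection $p$ is a full multiplier of the separable algebra $I$. By \cite[Lemma 2.5]{brown}, there is $v\in M(I\otimes\K)$ with $v^*v=1$ and $vv^*=p\otimes1$. Conjugation with $v$ identifies $I\otimes\K$ with $S^\sigma\otimes\K$. As $v$ is fixed by the dual coaction, it also identifies $(I\otimes\K)\rtimes\qG=(I\rtimes\qG)\otimes\K$ equivariantly with $S\otimes\K$.
\end{proof}

\end{document}
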